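\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Injection of a cold atomic beam into a magnetic guide at the Liouville limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the slowest and coldest guided beam that longitudinal conservative forces can make from
a pulsed source of atoms. Gaussian packets of rms length $\sigma_z$ and velocity spread $\sigma_v$,
delivered with a period $\tau$, cannot give a mean velocity below $\pi(\sigma_z\sigma_v/\tau)^{1/2}$
without loss of atoms. For every larger velocity we obtain the lowest longitudinal temperature in
closed form. A finite sequence of pulsed potentials attains these limits exactly: it turns the train
of packets into a strictly stationary beam, with no dilution in phase space. This sequence is a limit
of smooth magnetic fields in a tight guide. For typical $^{87}$Rb packets at 50~$\mu$K, the ideal
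coupler gives 14~cm/s at 54~$\mu$K, or 70~cm/s at 1.6~$\mu$K, with unchanged flux and transverse
temperature. All results are theoretical.
\end{abstract}

\maketitle

Evaporative cooling of a guided beam is one of the proposed routes to a continuous atom laser. For a
guide of length $\ell$, a collision rate $\gamma$ and a mean velocity $\bar v$, it requires
$\gamma\ell/\bar v\gtrsim 500$ \cite{Mandonnet,Roos}. One therefore wants to fill the guide at low
velocity without giving up flux or heating the atoms. Roos {\it et al.} \cite{Roos} reached 70~cm/s by
placing a miniature magnetic guide between a magneto-optical trap (MOT) and the main guide. In their
pulsed mode, a quasi-continuous beam forms when successive packets spread into each other. This mixes
the atoms with the empty phase space between packets. Moreover, a slow launch lowers the repetition
rate, since each packet must leave before the next is loaded.

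Later experiments slowed the atoms inside the guide: to 60~cm/s with a slope \cite{Lahaye05}, and with
a moving magnetic mirror to 50~cm/s for a train of packets and 35~cm/s for one packet
\cite{Reinaudi06}. Separate clouds have been carried at 25~cm/s in moving traps \cite{Lahaye06}. In a
different setting, a continuous narrow-line strontium MOT has fed an optical guide at 8.4~cm/s
\cite{Chen}. The closest theoretical work is that of Reinaudi and Gu\'ery-Odelin \cite{Reinaudi08}.
They noted that the phase-space density of the beam cannot exceed that of the packets (see also
\cite{Ketterle}), and they optimized the moving mirror for packets filling a rectangle in phase space.
The mirror approaches the bound only when the velocity spread is negligible compared with the final
velocity. In accelerators, the dilution is reduced by adiabatic debunching, but it vanishes only for
an infinitely slow process \cite{Garoby}.

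Here we find the lowest longitudinal temperature at each velocity, and we construct a coupler of
finite length which attains it exactly. The first two sections define the source and the coupler. The
third contains the bound, the construction and the properties of the resulting beam. The appendix
shows that collisions and transverse couplings cannot lower the energy of our slowest beam without
transverse heating.

\section{The pulsed source}

At each time $k\tau$, with $k$ an integer, the source delivers a packet of $N$ guided atoms, so that
the flux is $\Phi=N/\tau$. The launch velocity $v_i$ is arbitrary and can be chosen for the best
operation of the MOT. The distribution $f_0(z,v)$ of longitudinal positions and velocities is
normalized to unity and has a bounded support $S$. We denote by $P(a)$ the largest fraction of the
packet contained in a region of area $a$ of the $(z,v)$ plane.

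Our bound holds for any $f_0$. The construction applies to two classes of packets:
\begin{itemize}
\item {\sl Elliptical packets.} The plane is covered by concentric homothetic ellipses, and $f_0$ is a
nonincreasing function of the area $a(z,v)$ of the ellipse through $(z,v)$.
\item {\sl Flat-top packets.} The density is uniform over a length $L$, and $f_0$ is a nonincreasing
function of $a(z,v)=2L|v-v_i|$. This includes the model of \cite{Reinaudi08}.
\end{itemize}
In both cases the region $a(z,v)<a_0$ has area $a_0$, so that $f_0=P'(a)$. We call $a$ the {\sl label}
of an atom, and $a_m$ its largest value.

The main example is a Gaussian packet, for which
\begin{equation}
P(a)=1-e^{-a/(\tau v_*^2)},\qquad v_*^2=\frac{2\pi\sigma_z\sigma_v}{\tau}\ .
\label{vstar}
\end{equation}
Its support is made bounded by discarding the fraction $\eta$ of atoms with labels above
$a_m=\tau v_*^2\ln(1/\eta)$. The construction is exact for every $\eta>0$. Unless $\eta$ appears
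explicitly, Gaussian formulas are quoted in the limit $\eta\to0$.

\section{The guide and the coupler}
\label{sec:coupler}

The atoms have mass $M$ and move classically, without collisions. A {\sl coupler} is a potential
$MU(z,t)$ of period $\tau$, which vanishes beyond an exit plane $z=z_1$. It is added to a transverse
confinement which does not depend on $z$ or $t$. The transverse state is then unaffected, and
$\ddot z=-\partial_zU$. This is the one-dimensional setting of \cite{Reinaudi08}. Its relation to
actual magnetic fields is treated in \S~\ref{sec:magnetic}.

An earlier atom which is found in $S$ when a new packet is delivered counts as lost. The coupler is
{\sl lossless} if almost every atom escapes this fate and crosses the exit plane. Averages
$\langle\cdots\rangle$ are taken over the atoms which cross this plane during a period. We set
$\bar v=\langle v\rangle$ and $\Delta v^2=\langle v^2\rangle-\bar v^2$, and we define the
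longitudinal temperature by $k_BT_z=M\Delta v^2$.

\section{Transfer from the source to the guide}

\subsection{Constraints on the transfer}

\subsubsection{Arbitrary couplers}

The following argument adapts Gardner's restacking of a plasma distribution \cite{Gardner}. An atom
which exits at time $t$ with velocity $v$ is at $z=z_1+v(t'-t)$ at a later time $t'$. By Liouville's
theorem, the map from the initial coordinates to $(t,v)$ thus carries $dz\,dv$ into $v\,dt\,dv$.

This map remains one-to-one when $t$ is taken modulo $\tau$. Indeed, two trajectories which exit with
the same velocity at times differing by $k\tau$ are time translates of each other. If $k\neq0$, one of
them lies in $S$ at a later delivery, and that atom is lost. The atoms which exit with $v_1<v<v_2$
therefore come from a region of area at most $\tau(v_2^2-v_1^2)/2$.

Fix a design velocity $u\ge0$. Since exit velocities are positive, the fraction of the packet which
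exits within $w$ of $u$ obeys
\begin{equation}
{\rm Prob}\,(|v-u|<w)\le P\big(A_u(w)\big)\ ,
\label{bound}
\end{equation}
where
\begin{equation}
A_u(w)=\begin{cases}2u\tau w & \mbox{for } w\le u\ ,\\
\tau(u+w)^2/2 & \mbox{for } w\ge u\ .\end{cases}
\end{equation}

Our main result is that one coupler gives equality in (\ref{bound}) for all $w$ at once.
{\sl For any elliptical or flat-top packet and any $u\ge0$, there is a lossless coupler of finite
length, made of finitely many pulses and holds per period, beyond which the phase-space density is
$Nf(v)$ with}
\begin{equation}
f(v)=P'\big(A_u(|v-u|)\big)\ ,\qquad v>0\ ,
\label{main}
\end{equation}
{\sl independently of position and time.} Pulses and holds are defined in \S~\ref{sec:rules}, and the
proof is given in \S~\ref{sec:optimal}.

\subsubsection{Mirrors and lenses}

Uniform forces, harmonic traps or lenses, and mirrors moving at constant velocity all act on a packet
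by an affine map. No combination of them can reach the lowest velocity.

To see this, suppose that one affine map sends an elliptical packet to a freely moving ellipse with
velocities $\bar v+Wx$, $|x|\le1$. The chord at a given $x$ has length $(2a_m/\pi W)\sqrt{1-x^2}$.
By the one-to-one property above, this length is at most $\tau(\bar v+Wx)$. Imposing this for all $x$
gives
\[
\bar v^2\ge W^2+\Big(\frac{2a_m}{\pi W\tau}\Big)^2\ge\frac{4a_m}{\pi\tau}\ .
\]
For the truncated Gaussian packet, this reads
\begin{equation}
\bar v\ge 2v_*\sqrt{\ln(1/\eta)/\pi}\ .
\label{affine}
\end{equation}
The right-hand side equals $2.42\,v_*$ for $\eta=1\%$ and diverges as $\eta\to0$. Our coupler gives
less than $1.26\,v_*$ for every $\eta$.

\subsection{Use of pulsed potentials}
\label{sec:rules}

A {\sl pulse} is a kick $v\to v+g(z)$, with $g$ bounded and piecewise continuous, as in delta-kick
cooling \cite{Ammann}. A {\sl hold} is an evolution of finite duration in a static potential. Free
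flight, ${\cal D}_s(z,v)=(z+sv,v)$ with $s>0$, is a particular hold.

A map defined on a bounded set is {\sl realizable} if a finite sequence of pulses and holds produces
it, up to a set of zero area, with uniformly bounded trajectories. The potentials can then be brought
smoothly to zero outside the interval visited by the atoms. Realizable maps preserve area, and their
compositions are realizable.

Composing shears is a known way to {\sl approximate} Hamiltonian maps and rearrangements of a density
\cite{Berger,Kazandjian}. We need particular maps exactly, and we use three elementary rules.

\subsubsection{Affine maps}

{\sl Any affine map of determinant $1$ is realizable, in any given time.} This is standard in ray
optics. Let ${\cal L}_k$ be the pulse $g(z)=kz$. Then
\[
{\cal D}_s{\cal L}_k{\cal D}_s=\begin{pmatrix}1+sk & s(2+sk)\\ k & 1+sk\end{pmatrix}.
\]
For any $s>0$, the choice of $k$ gives the upper right entry any nonzero value. One more lens on each
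side sets the two diagonal entries, and the determinant fixes the last entry. A matrix whose upper
right entry vanishes is a product of two matrices of this type. Translations are obtained by adding
constants to the last two pulses.

In particular, ${\cal D}_s$ is realizable for $s<0$. So is a shear $z\to z+g(v)$, which is a pulse
conjugated by a quarter turn of the phase plane.

\subsubsection{Change of duration and time reversal}

{\sl A realizable map is realizable in any given time.} If $z(t)$ is a trajectory in $U(z,t)$, then
$\lambda z(t/\lambda^2)$ is a trajectory in $\lambda^{-2}U(z/\lambda,t/\lambda^2)$. It suffices to
place this rescaled sequence between the affine map $(z,v)\to(\lambda z,v/\lambda)$ and its inverse.

We also note that a sequence which realizes ${\cal F}$, when played backwards, realizes
${\cal R}{\cal F}^{-1}{\cal R}$, where ${\cal R}(z,v)=(z,-v)$.

\subsubsection{Cutting and joining}

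{\sl Let a straight line divide a bounded set into two parts, on which ${\cal F}_1$ and ${\cal F}_2$
are realizable. If a straight line also separates the two images, the combined map is realizable.}

Using affine maps, we may assume that both lines are $z=0$, with part~1 and its image on the left.
Apply the pulse $K\,{\rm sgn}\,z$, a free flight of duration $s$, and the pulse $-K\,{\rm sgn}\,z$.
If $K$ exceeds all atomic speeds, this shears the parts by ${\cal D}_s$ and displaces them by $\mp Ks$.

Next, apply to part $j$ a sequence for ${\cal D}_{-s}{\cal F}_j{\cal D}_{-s}$, displaced by the same
amount. We give the two sequences equal durations. Their spatial extent does not depend on $K$, so for
large $K$ they occupy disjoint intervals on either side of the origin and can run simultaneously.

Finally, apply the pulse $-K\,{\rm sgn}\,z$ and a free flight of duration $s$. Each atom is now at its
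target position, with an excess velocity $+K$ on the left and $-K$ on the right. The pulse
$K\,{\rm sgn}\,z$ removes this excess.

\subsection{Optimal coupler}
\label{sec:optimal}

In this subsection we use dimensionless variables with $\tau=2\pi$. The free atoms which will cross
$z=0$ in the forward direction during the next period fill the wedge
\[
\Sigma=\{(-vt,v)\ :\ v>0,\ 0<t<\tau\}\ .
\]
We first construct a realizable map ${\cal F}$ which sends the packet onto the part
$A_u(|v-u|)<a_m$ of $\Sigma$, in such a way that an atom of label $a$ ends with
\begin{equation}
A_u(|v-u|)=a\ .
\label{goal}
\end{equation}
We then join successive wedges.

\subsubsection{Release from a half-harmonic ramp}

An affine map turns an elliptical packet into a disk centered at the origin, with $a=\pi\rho^2$ at
radius $\rho$. Write the points of its left half as $(-\rho\sin\theta,\rho\cos\theta)$, with
$0<\theta<\pi$. Hold this half for a time $\pi$ in the potential
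\[
U=z^2/2\quad (z<0)\ ,\qquad U=0\quad (z>0)\ .
\]
An atom follows $z(t)=\rho\sin(t-\theta)$ until it leaves the ramp, at time $\theta$ and with velocity
$\rho$. The release time is thus uniformly distributed and independent of the velocity. After the
hold and the map ${\cal D}_{-\pi}$, the atom is at $(-\rho\theta,\rho)$.

To the right half we apply a half turn, the same operations, and ${\cal D}_{-\pi}$ once more. This
gives the points $(-\rho(\theta+\pi),\rho)$. The line $z=-\pi v$ separates the two images, so they can
be joined. The packet now fills $\Sigma$ up to the velocity $\sqrt{2a_m/\tau}$, and an atom of label
$a$ has velocity
\begin{equation}
v=\sqrt{2a/\tau}\ .
\label{effusive}
\end{equation}
This is (\ref{goal}) for $u=0$.

\subsubsection{From the wedge to a rectangle}

We next show that the map
\begin{equation}
{\cal Q}:\ (-vt,v)\mapsto(-t,v^2/2)
\end{equation}
is realizable on any bounded part of $\Sigma$. Hold the atoms for a time $\tau$ in the potential equal
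to $0$ for $z<0$ and to $-z$ for $z>0$. The atom $(-vt,v)$ spends a time $s=\tau-t$ on the slope and
ends at
\[
(z',v')=(vs+s^2/2,\ v+s)\ .
\]
The shear $z'\to z'-v'^2/2$ sends it to $(-v^2/2,\,v+s)$. The pulse $g(z)=-\sqrt{2|z|}$ then gives
$(-v^2/2,\,\tau-t)$. A quarter turn and a translation complete ${\cal Q}$.

The inverse map is realizable too. The symmetry $t\to\tau-t$ acts on the wedge as
${\cal R}_1(z,v)=(-v\tau-z,v)$ and on its image as ${\cal R}_2(z,v)=(-\tau-z,v)$. Since
${\cal Q}{\cal R}_1={\cal R}_2{\cal Q}$, we have
\[
{\cal Q}^{-1}=({\cal R}_1{\cal R})\,({\cal R}{\cal Q}^{-1}{\cal R})\,({\cal R}{\cal R}_2)\ .
\]
The outer factors are affine with determinant $1$, and the middle one is the reversed sequence.

This gives (\ref{effusive}) for flat-top packets as well. Cut the packet along $v=v_i$, give the lower
part a half turn, and place it beside the upper part. The result is a rectangle of length $2L$. An
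affine map brings it to $-\tau<z<0$, with ordinate $2L|v-v_i|/\tau=a/\tau$. Applying ${\cal Q}^{-1}$
yields (\ref{effusive}).

\subsubsection{Folding around the design velocity}

Let $u>0$, and start from (\ref{effusive}). The atoms with $v>2u$ already satisfy (\ref{goal}). We cut
along $v=2u$ and leave them as they are.

The map ${\cal Q}$ sends the part $v<2u$ of $\Sigma$ to the rectangle of points $(-t,\epsilon)$ with
$0<t<\tau$ and $0<\epsilon<2u^2$. An atom of label $a$ has $\epsilon=a/\tau$. Put $w=\epsilon/2u$, cut
the rectangle along the straight line $2ut=\tau(u+w)$, and apply
\[
(-t,\epsilon)\mapsto
\begin{cases}(-2ut,\ u+w), & 2ut<\tau(u+w),\\
(-2u(\tau-t),\ u-w), & 2ut>\tau(u+w).\end{cases}
\]
Both maps are affine with determinant $1$, and the line $v=u$ separates their images. For a given $w$,
the first covers $-\tau(u+w)<z<0$ and the second covers $-\tau(u-w)<z<0$. These are exactly the
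sections of $\Sigma$ at the velocities $u\pm w$. Moreover $A_u(w)=\tau\epsilon=a$, which is
(\ref{goal}). Joining this part to the first one along $v=2u$ completes ${\cal F}$.

Since ${\cal F}$ preserves area and $f_0=P'(a)$, the distribution now equals (\ref{main}) on $\Sigma$
and vanishes elsewhere.

\subsubsection{Joining successive packets}

During $0<t<\tau/2$ we realize ${\cal D}_{-\tau/2}{\cal F}$. The atoms and the potentials stay in some
interval $|z|<Z$. Let $v_m$ be the largest velocity in ${\cal F}(S)$, and choose $K$ so that
\[
z_1\equiv K\tau/2>Z+v_m\tau\ .
\]
At $t=\tau/2$ a pulse supported in $|z|<Z$ adds $K$ to all velocities of the packet. At $t=\tau$ the
packet lies in $z_1-v_m\tau<z<z_1$, and a pulse equal to $-K$ on this interval removes the boost. The
potential of this last pulse is zero for $z>z_1$. Upstream of the interval it is constant, and it
returns to zero in the empty region $z<-Z$.

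The packet now fills the wedge $\Sigma$ shifted to $z_1$. It moves forward in the region $z>Z$, so it
does not feel the potentials which shape the next packet. All its atoms cross $z_1$ between $\tau$ and
$2\tau$, before the next stopping pulse. Throughout this time the distribution at $z_1$ equals
(\ref{main}). The next packet takes over at $2\tau$, with neither gap nor overlap, and free flight
carries this constant distribution down the guide. This proves the main result.

\subsection{Characteristics of the guided beam}

\subsubsection{Longitudinal velocity distribution}

For Gaussian packets, (\ref{main}) becomes, in units where $v_*=1$,
\begin{equation}
\tau f(v)=\begin{cases}e^{-2u|v-u|} & \mbox{for } 0<v<2u\ ,\\
e^{-v^2/2} & \mbox{for } v>2u\ .\end{cases}
\label{gauss}
\end{equation}
The velocities of the atoms crossing a plane have the probability density $\tau vf(v)$. Since
(\ref{bound}) is an equality for every $w$, this beam minimizes the average of every increasing
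function of $|v-u|$ among lossless couplers.

For $u=0$, it is the half-Maxwellian beam of an effusive oven at the temperature $Mv_*^2/k_B$.
Restoring units, we obtain the sharp bounds
\begin{equation}
\bar v\ge\pi\sqrt{\frac{\sigma_z\sigma_v}{\tau}}\ ,\quad
\langle v^2\rangle\ge2v_*^2\ ,\quad
n\le\sqrt{\frac{\pi}{2}}\,\frac{\Phi}{v_*}\ ,
\label{slowest}
\end{equation}
where $n=\Phi\langle1/v\rangle$ is the mean linear density. The same beam attains all three.

For $u>0$, we return to $v_*=1$ and define
\[
q=e^{-2u^2},\quad h=\frac{1-(1+2u^2)q}{2u^2},\quad G=\int_{2u}^\infty\! e^{-v^2/2}dv\ .
\]
The mean velocity is
\begin{align}
\bar v_u&=2\int_0^u(u^2+w^2)e^{-2uw}dw+\int_{2u}^\infty v^2e^{-v^2/2}dv\nonumber\\
&=u+h/u+G\ .
\label{mean}
\end{align}
Integrating $2w\,{\rm Prob}(|v-u|>w)$ over $w$ gives
\begin{align*}
\langle(v-u)^2\rangle&=\int_0^u\!2we^{-2uw}dw+\int_u^\infty\!2we^{-(u+w)^2/2}dw\\
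&=h+2q-2uG\ ,
\end{align*}
so that
\begin{equation}
\Delta v_u^2=h+2q-2uG-(h/u+G)^2\ .
\label{variance}
\end{equation}

Any other lossless coupler with $\bar v=\bar v_u$ has a value of $\langle(v-u)^2\rangle$ at least as
large, and hence $\Delta v\ge\Delta v_u$. Furthermore $\bar v_u$ varies continuously from
$\sqrt{\pi/2}$ to infinity. {\sl Equations (\ref{mean}) and (\ref{variance}) therefore give the lowest
longitudinal temperature at every accessible mean velocity.} For $\bar v\gg v_*$ they reduce to
\begin{equation}
k_BT_z\simeq Mv_*^4/(2\bar v^2)\ .
\label{fast}
\end{equation}

\subsubsection{Phase-space density}

Consider the model of \cite{Reinaudi08}, a uniform rectangle of length $L$ and full velocity width
$\delta v$. Let $R$ be the phase-space density of the beam divided by that of a packet. For an ideal
mirror at its highest repetition rate, Eqs.~(5) and (6) of that paper read, in terms of the final
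velocity $v_f$,
\[
R=\Big(1-\frac{\delta v}{2v_f}\Big)\,\frac{v_i-v_f-\delta v}{v_i-v_f+\delta v}\ .
\]
Whatever the launch velocity, $R<1/2$ at $v_f=\delta v$, and $R\to0$ as $v_f\to\delta v/2$.

In (\ref{main}), $P'$ is constant on its support, so our coupler gives $R=1$ for every $u$ and $\tau$.
With $u=v_f\ge\delta v/2$ and $\tau=L/v_f$, it produces the same velocity band as the mirror, with a
flux larger by the inverse of the mirror's $R$.

\subsubsection{Orders of magnitude}

In \cite{Roos} the MOT is 20~mm long and the lowest longitudinal temperature is 50~$\mu$K, which
corresponds to $\sigma_v=6.9$~cm/s. We assume $\sigma_z=5$~mm and take the period $\tau=0.18$~s of
\cite{Lahaye05}. Then $v_*=11.0$~cm/s, and (\ref{mean}) and (\ref{variance}) give:
\begin{center}
\begin{tabular}{l|ccccc}
$u/v_*$ & 0 & 1 & 2 & 3.17 & 6.37\\ \hline
$\bar v$ (cm/s) & \ 13.8\ & \ 14.9\ & \ 22.7\ & \ 35\ & \ 70\\
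$T_z$ ($\mu$K) & 54 & 41 & 15 & 6.2 & 1.6
\end{tabular}
\end{center}
Compared with direct injection at 70~cm/s and at the same flux, the beam can be made five times slower
and eight times denser at almost the same temperature. Alternatively, $T_z$ can be divided by thirty
at the same velocity. The shape of the packet matters little here. For a flat-top thermal packet with
$L=20$~mm, averaging (\ref{effusive}) gives a lowest mean velocity of 14.4~cm/s.

\subsection{Magnetic implementation}
\label{sec:magnetic}

The ideal coupler uses instantaneous pulses and potentials with kinks, and it acts along $z$ only. We
now show that it is a limit of smooth, quasi-static magnetic fields in vacuum. We assume that the spin
follows the field, so that the potential energy is $\mu|{\bf B}|$.

Let $U_\delta$ be $U$ convolved with a Gaussian of width $\delta$ in $z$ and with a smooth bump of
width $\delta$ in $t$. We begin the sequence with a short free flight, so that no smoothed pulse acts
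on $S$ during a delivery. Almost every ideal trajectory reaches a given plane $z_2>z_1$ after finitely
many steps, and it is at a point of continuity of $g$ at each pulse. During a smoothed pulse the atom
moves by $O(\delta)$, so its impulse tends to $g(z)$. During the holds the force is Lipschitz, except
for the bounded jump at the top of the slope, which is crossed with nonzero velocity. Step by step,
almost every trajectory in $U_\delta$ thus converges to the ideal one as $\delta\to0$.

Now fix $\delta$. Since $U_\delta$ is an entire function of $z$,
\[
\tilde U(r,z,t)=\frac1\pi\int_0^\pi U_\delta(z+ir\cos\varphi,t)\,d\varphi
\]
is an axisymmetric harmonic function which equals $U_\delta$ on the axis $r=0$. The same formula,
applied to a primitive of $U_\delta$, gives a harmonic function $\Psi$ with $\partial_z\Psi=\tilde U$.
The field
\[
{\bf B}=(b'x,\,-b'y,\,B_0)+(M/\mu)\nabla\Psi
\]
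has zero curl and divergence. Let $B_0$ grow at fixed $\Omega^2=\mu b'^2/(MB_0)$. On bounded regions,
\[
\mu(|{\bf B}|-B_0)/M=\Omega^2r^2/2+\tilde U+O(B_0^{-1/2})\ ,
\]
and the same estimate holds for the derivatives.

Consider the motion in this limiting potential. Near the axis, $|\nabla_\bot\tilde U|\le Cr$ and
$|\partial_z(\tilde U-U_\delta)|\le Cr^2$, with $C$ independent of $\Omega$. The transverse energy per
unit mass, $e_\bot=(v_\bot^2+\Omega^2r^2)/2$, obeys
\[
|\dot e_\bot|\le Cr|v_\bot|\le Ce_\bot/\Omega\ .
\]
Over a bounded time its relative change is $O(\Omega^{-1})$. At a fixed transverse temperature,
$r^2\le2e_\bot/\Omega^2$ tends to zero as $\Omega$ grows, and the longitudinal motion tends to that in
$U_\delta$. By choosing $\delta$, then $\Omega$, then $B_0$, we can therefore make the exit time, the
exit velocity and the transverse energy as close as we wish to their ideal values, for all but an
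arbitrarily small fraction of the atoms.

This argument establishes the limit, but it is not a coil design, and we have minimized neither the
length nor the fields. A few scales can be given for the above example, with $\mu=\mu_B/2$. A ramp of
angular frequency $2\pi/\tau$ has a field curvature of 38~T/m$^2$. It must be made stiffer when the
sequence is compressed into half a period. A kick of 1~m/s requires 15~T/m for about 2~ms. If the
initial packet is cut in its rest frame by a finite acceleration $\alpha\,{\rm sgn}\,z$, only the
atoms moving towards the cut with $|z|<v^2/2\alpha$ cross it. Their fraction is at most
$\sigma_v^2/(\sqrt{8\pi}\,\alpha\sigma_z)$, which is 0.2\% for a gradient of 3~T/m. The kinks must
also be narrow compared with the packet, which calls for conductors close to the atoms, as in the
miniature guide of \cite{Roos}.

To conclude, we have obtained the exact trade-off between velocity and longitudinal temperature for the
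lossless injection of a pulsed source by longitudinal forces. Every point of it is reached by a finite
sequence of pulses and holds whose output is strictly continuous. This removes the dilution left by
free overlap and by the moving mirror. It does not by itself ensure $\gamma\ell/\bar v\gtrsim500$. In
particular, a collisional beam must remain supersonic \cite{Lahaye05}, so that evaporative cooling
would use an intermediate value of $u$ rather than the slowest beam.

\appendix
\section{Bounds with collisions and transverse couplings}

The bound (\ref{bound}) concerns collisionless longitudinal motion. Here we allow any periodic
three-dimensional potential in the coupler, together with elastic collisions described by the
Boltzmann equation. Let $\xi$ denote the transverse positions and velocities. Each packet has the
distribution $f_0(z,v)f_\bot(\xi)$, where $f_0$ is Gaussian and $f_\bot\propto e^{-H_\bot/k_BT_\bot}$
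is a thermal state of the guide, whose potential is arbitrary.

We assume a periodic regime in which packets are delivered into empty regions of phase space, and all
atoms leave through $z_1$ without returning. We also assume that there is no transverse heating:
$\langle H_\bot\rangle$ at the exit does not exceed its initial value.

Let $F$ be the full distribution divided by $N$. Over one period, $\int_{z<z_1}F\ln F$ returns to its
initial value. It is conserved by the Hamiltonian motion, apart from the flux through $z_1$, and
collisions cannot increase it. Hence
\[
\langle\ln F\rangle\le\int f_0\ln f_0+\int f_\bot\ln f_\bot\ ,
\]
where $\int f_0\ln f_0=-\ln(e\tau v_*^2)$. At the exit, $F$ is a probability density for the measure
$v\,dt\,dv\,d\xi$ over one period. For any $p(v)>0$ with $\tau\int_0^\infty vp\,dv\le1$, Gibbs'
inequality gives
\[
\langle\ln F\rangle\ge\langle\ln p\rangle+\langle\ln f_\bot\rangle\ .
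\]
The absence of transverse heating means that $\langle\ln f_\bot\rangle\ge\int f_\bot\ln f_\bot$.
Therefore
\begin{equation}
\langle\ln p\rangle\le-\ln(e\tau v_*^2)\ .
\label{entropy}
\end{equation}

Choosing $p=2e^{-v^2/\langle v^2\rangle}/(\tau\langle v^2\rangle)$ in (\ref{entropy}), we find
\begin{equation}
\langle v^2\rangle\ge2v_*^2\ .
\end{equation}
This is the value attained in (\ref{slowest}). The coupler with $u=0$ thus gives the lowest
longitudinal kinetic energy in this wider class too.

Now choose for $\tau vp$ the normal density with mean $\bar v$ and variance $\Delta v^2$. Using
$\langle\ln v\rangle\le\ln\bar v$, we obtain
\begin{equation}
k_BT_z\ge\frac{e}{\pi}\,\frac{Mv_*^4}{2\bar v^2}\ .
\end{equation}
For $\bar v\gg v_*$, collisions and transverse couplings can therefore lower the temperature
(\ref{fast}) by at most $1-e/\pi$, which is less than 14\%.

\end{document}
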